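\documentclass[a4paper,10pt]{scrartcl}

\usepackage[left=3.2cm, right=3.2cm, top=2.3cm, bottom=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{lmodern}

\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\parskip2ex plus1ex minus1ex
\parindent0mm

\begin{center}
\textbf{\huge Cut covers of powers of directed paths\\[2mm] and incomparable families of sets}

\vspace*{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\delta(k)$ be the largest $d$ for which the $d$-th powers of all directed paths can be covered by $k$ directed cuts. Krone (2024) showed that $\delta(k)/2^k$ lies between $\frac1e-o(1)$ and $\frac12$, and conjectured that $d=\delta(k)$ satisfies $(d+1)^{d+1}/d^d\le 2^k$. We prove this conjecture, and hence $\delta(k)=(1-o(1))\frac1e2^k$. For $d\sim\alpha2^k$ with $\alpha>\frac1e$, we determine asymptotically how long the path can be.

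We also prove that the sizes of $r$ pairwise incomparable families of subsets of a $k$-element set have product at most $\big((r-1)^{r-1}r^{-r}\,2^k\big)^r$. This settles the conjecture of Behague, Kuperus, Morrison and Wright on cross-Sperner systems.

Both results follow from an extension of the Harris--Kleitman inequality to arbitrarily many families. If inclusions between the families are forbidden along the arcs of a unit interval graph, oriented from left to right, then its alternating independence polynomial is non-negative at their densities. This describes the possible densities completely, up to an error that vanishes as $k\to\infty$.
\end{abstract}

\hrulefill
\section*{Introduction}

Let $D=(V,A)$ be a digraph. The \textit{cut} of a set $U\subseteq V$ consists of all arcs that leave $U$. For $k\in\mathbb N$ and $[k]=\{1,\dots,k\}$, the following two statements say the same \cite{ABGLS,Krone}:
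\begin{enumerate}
\item[(i)] Every arc lies in one of $k$ suitably chosen cuts. ($D$ is \textit{covered by $k$ cuts}.) \vspace*{-2mm}
\item[(ii)] There are \textit{characteristic sets} $C_v\subseteq[k]$, $v\in V$, with $C_u\not\subseteq C_v$ for all $uv\in A$.
\end{enumerate}

Let $P_n^d$ be the digraph on $[n]$ with the arcs $ij$ for $0<j-i\le d$. By (ii), covering $P_n^d$ by $k$ cuts means finding a sequence of $n$ subsets of $[k]$ in which no set is contained in one of the next $d$ sets. Let $\delta(k)$ be the largest $d$ for which this is possible for all $n$. Repeating a largest antichain only gives $d$ of order $2^k/\sqrt k$. Krone \cite{Krone,Krone2} found that one can do much better. He proved that $(1-o(1))\frac1e2^k\le\delta(k)\le\frac122^k-2$ for $k\ge3$, and he conjectured that
\begin{equation}\label{conjK}
\delta(k)\ \le\ \max\Big\{d:\ \frac{(d+1)^{d+1}}{d^d}\le 2^k\Big\}\ <\ \frac1e\,2^k .
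\end{equation}

The same gap between $\frac1e$ and $\frac12$ appears in an older problem. Families $\F_1,\dots,\F_r\subseteq\mathcal P([k])$ are \textit{pairwise incomparable}, or \textit{cross-Sperner}, if no member of one family is contained in a member of another. For $r=2$, Seymour \cite{Seymour} derived the sharp bound $|\F_1|^{1/2}+|\F_2|^{1/2}\le2^{k/2}$ from the inequality of Harris \cite{Harris} and Kleitman \cite{Kleitman}. Gerbner, Lemons, Palmer, Patk\'os and Sz\'ecsi \cite{GLPPS} asked for the maximum of $|\F_1|\cdots|\F_r|$ in general. Behague, Kuperus, Morrison and Wright \cite{BKMW} proved the lower bound $(2^k/(er))^r$ for large $k$, and an upper bound that equals $(2^k/(2r))^r$ for even $r$. They conjectured that, for fixed $r$, the maximum is
\begin{equation}\label{conjB}
(1+o(1))\Big(\frac{(r-1)^{r-1}}{r^r}\,2^k\Big)^r .
\end{equation}
The closest earlier result is a strengthening of the Harris--Kleitman inequality by Gladkov \cite{Gladkov}. For many families of equal size, it lowers the constant $\frac12$ to $\sqrt2-1$.

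In Section \ref{stair}, we prove a correlation inequality for every \textit{staircase digraph}, that is, for every unit interval graph oriented from left to right. The Harris--Kleitman inequality is the case of the directed path on three vertices. The proof is by linear algebra: We show that the relevant alternating sum is, up to a positive factor, the dimension of a vector space.

In Section \ref{paths}, we deduce \eqref{conjK}. Above this threshold, we find the asymptotic value of the largest $n$ for which $P_n^d$ is covered by $k$ cuts.

In Section \ref{incomparable}, we consider $r$ increasing events and, for each of them, the probability that it is the only one to occur. We prove that these $r$ probabilities can always be reproduced by independent events. This implies \eqref{conjB}, with an upper bound that has no error term.

Throughout, a \textit{product measure} on $\mathcal P([k])$ is the distribution of a random set that contains the elements independently, with possibly different probabilities in $(0,1)$. An \textit{up-set} is a family closed under supersets, and a \textit{down-set} is a family closed under subsets. For a digraph $D$ with vertex weights $q=(q_v)_{v\in V}$, we write
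$$Z(D,q)\ :=\ \sum_{I}\ \prod_{v\in I}(-q_v)\,,$$
where $I$ runs through all independent vertex sets, including $\emptyset$. A single number $q$ stands for constant weights. This polynomial is known from Shearer's optimal form of the Lov\'asz Local Lemma \cite{Shearer}.

\section{Cut covers of staircase digraphs}\label{stair}

A digraph $D=([n],A)$ is a \textit{staircase digraph} if there is a non-decreasing map $\sigma:[n]\to[n]$ with $\sigma(i)\ge i$ such that $A=\{ij: i<j\le\sigma(i)\}$. We put $\sigma(0)=0$. For example, $P_n^d$ arises from $\sigma(i)=\min\{i+d,n\}$.

Given weights $q$ and $0\le t\le n$, let $Z_t$ be the value of $Z$ on the subdigraph induced by $\{t+1,\dots,n\}$. Splitting the independent sets according to whether they contain $t$ gives
\begin{equation}\label{rec}
Z_n=1\,,\qquad Z_{t-1}=Z_t-q_t\,Z_{\sigma(t)}\,,\qquad Z_0=Z(D,q)\,.
\end{equation}

\textbf{Theorem 1.1\ -\ A necessary condition for a cut cover}\\
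If a staircase digraph $D$ is covered by $k$ cuts, then $Z(D,2^{-k})\ge0$.

We need some notation and two lemmas. All vector spaces are finite-dimensional over $\mathbb F_2$. Let $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_k)$ be commuting variables with $x_a^2=y_a^2=0$, and let $x^S=\prod_{a\in S}x_a$. For a vector space $K$, let $K[x]$ be the space of all polynomials $\sum_{S\subseteq[k]}x^Sv_S$ with coefficients $v_S\in K$. So $\dim K[x]=2^k\dim K$. For $C\subseteq[k]$, the subspace $K[x_C]$ consists of the polynomials that involve only the variables $x_a$ with $a\in C$. A linear map $K\to K'$ acts on $K[x]$ coefficient by coefficient. We identify $K[x][y]=K[y][x]=K[x,y]$.

A subspace is \textit{$x$-closed} if it is closed under multiplication by every $x_a$. We define \textit{$y$-closed} and \textit{$(x+y)$-closed} in the same way. Since $(x_a+y_a)^2=0$, we may substitute $x+y$ for $x$ or for $y$. We use the following two facts, also with the roles of $x$ and $y$ exchanged.
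\begin{enumerate}
\item[(S1)] The substitution $f\mapsto f(x+y,y)$ is a linear involution of $K[x,y]$. It sends $(x_a+y_a)f$ to $x_a\,f(x+y,y)$. \vspace*{-1mm}
\item[(S2)] If $W\subseteq K[y]$ is $y$-closed, then this substitution maps $W[x]$ to itself. Indeed, for $v\in W$, it sends $x^Sv$ to $\sum_{T\subseteq S}x^{S\setminus T}\,(y^Tv)$.
\end{enumerate}
This substitution is the standard device for showing that, over a Hopf algebra, the tensor product with a free module is free. The first lemma is a triangularity argument, in the spirit of linear algebra proofs of the Marica--Sch\"onheim inequality \cite{MS}.

\textbf{Lemma 1.2\ -\ A monomial that does not cancel}\\
Let $C\subseteq[k]$ and $f=x^Cv+h$, where $0\ne v\in K[y]$, and where $h\in K[x,y]$ contains no monomial $x^Sy^T$ with $S\subseteq C$. Then $f(x+y,y)$ contains a monomial $x^Sy^T$ with $T\supseteq C$.

\textbf{Proof. \ } Let $g(x,y)=f(x+y,y)$. Since the characteristic is $2$,
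$$g(x,x+y)\ =\ f(y,x+y)\ =\ y^C\,v(x+y)+h(y,x+y)\,.$$
On the right, we collect the terms whose $y$-part is exactly $y^C$. The first summand contributes $y^Cv(x)\ne0$. The second one contributes nothing, because each of its monomials contains some $y_a$ with $a\notin C$. On the left, a monomial $x^Sy^T$ of $g$ only produces monomials whose $y$-part divides $y^T$. Hence, $T\supseteq C$ for some monomial of $g$. \hfill$\Box$

Now fix sets $C_1,\dots,C_n\subseteq[k]$. For $0\le s\le t\le n$, an \textit{$(s,t)$-flag} is a chain $V_s\subseteq\dots\subseteq V_t$ of $x$-closed subspaces of some space $K[x]$, together with decompositions
$$V_j=V_{j-1}\oplus L_j\,,\qquad L_j\subseteq K[x_{C_j}]\qquad(s<j\le t).$$
The spaces $L_j$ need not be $x$-closed. The second lemma turns a chain in which such subspaces fill only a part of each step into a flag. All unused dimensions are moved to the bottom space $V_s$.

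\textbf{Lemma 1.3\ -\ Building a flag}\\
Let $W_s\subseteq\dots\subseteq W_t$ be $x$-closed subspaces of $K[x]$. For $s<j\le t$, let $E_j\subseteq W_j\cap K[x_{C_j}]$ be a subspace with $E_j\cap W_{j-1}=0$. Then there is an $(s,t)$-flag with
$$\dim V_t=4^k\dim K\qquad\text{and}\qquad\dim L_j=2^k\dim E_j\quad(s<j\le t).$$

\textbf{Proof. \ } For $s<j\le t$, choose a linear map $\pi_j:K[x]\to E_j$ that is the identity on $E_j$ and zero on $W_{j-1}$. Letting $\pi_j$ act on the coefficients of the monomials in $y$, we define
$$\Psi_j:K[x,y]\to E_j[y]\,,\qquad\Psi_j(f)=\pi_j\big(f(x,x+y)\big).$$
This map has three properties.
\begin{enumerate}
\item[(a)] By (S1), $\Psi_j((x_a+y_a)f)=y_a\Psi_j(f)$. So $\ker\Psi_j$ is $(x+y)$-closed. \vspace*{-2mm}
\item[(b)] By (S2), $\Psi_j$ vanishes on $W_{j-1}[y]$. \vspace*{-2mm}
\item[(c)] For $v\in E_j$, $\Psi_j(y^Sv)$ equals $y^Sv$ plus terms of lower degree in $y$. So $\Psi_j$ maps $E_j[y]$ bijectively onto itself.
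\end{enumerate}
Let $U_t=K[x,y]$, and let $U_{j-1}=U_j\cap\ker\Psi_j$ for $j=t,\dots,s+1$. These spaces are $(x+y)$-closed by (a). For all $i>j$, we have $E_j\subseteq W_{i-1}$, so (b) gives $E_j[y]\subseteq U_j$. With (c), it follows that $U_j=U_{j-1}\oplus E_j[y]$.

Let $V_j$ and $L_j$ be the images of $U_j$ and $E_j[y]$ under $f\mapsto f(x+y,y)$. By (S1), $V_j$ is $x$-closed and $V_j=V_{j-1}\oplus L_j$. The members of $E_j[y]$ involve no $x_a$ with $a\notin C_j$, and the substitution does not change this. So we have an $(s,t)$-flag in $K'[x]$, where $K'=K[y]$, and it has the stated dimensions. \hfill$\Box$

\textbf{Proof of Theorem 1.1. \ } Let $C_1,\dots,C_n$ be the characteristic sets, and consider $Z_0,\dots,Z_n$ for the constant weight $2^{-k}$. We call $t\in\{0,\dots,n\}$ \textit{good} if, for some $u$ with $\sigma(t)\le u\le n$ and some $\rho>0$, there is a $(t,u)$-flag with
$$\dim V_j=\rho\,Z_j\qquad(t\le j\le u).$$
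The index $n$ is good, as the single space $V_n=\mathbb F_2[x]$ shows. We prove that for every good $t\ge1$, there is a good $s<t$. Then $0$ is good, and $Z_0\ge0$ follows.

So let $t\ge1$ be good. We write its flag in the variables $y$. Thus $V_t\subseteq\dots\subseteq V_u\subseteq K[y]$ are $y$-closed, and $L_i\subseteq K[y_{C_i}]$. Let $s\ge0$ be the largest index with $\sigma(s)<t$. Then $s<t$, and
$$t\le\sigma(j)\le u\qquad\text{for all } s<j\le t.$$
In particular, $ij$ is an arc whenever $s<i<j\le t$.

Let $\pi:V_u\to V_t$ be the projection with kernel $L_{t+1}\oplus\dots\oplus L_u$. We let it act on the coefficients of the monomials in $x$. By (S2), we can define
$$\Phi:V_u[x]\to V_t[x]\,,\qquad\Phi(f)=\pi\big(f(x+y,y)\big),$$
and by (S1), we have $\Phi((x_a+y_a)f)=x_a\Phi(f)$. Let $N_s=W_s=0$, and for $s<j\le t$, let
$$N_j=\sum_{s<i\le j}x^{C_i}\,V_{\sigma(i)}[x]\,,\qquad W_j=\Phi(N_j)\,,\qquad E_j=\Phi\big(x^{C_j}\,V_{\sigma(j)}\big).$$
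The space $N_j$ is both $x$-closed and $y$-closed. Hence, $W_s\subseteq\dots\subseteq W_t$ are $x$-closed subspaces of $V_t[x]$. The formula in (S2) shows that $E_j\subseteq W_j\cap V_t[x_{C_j}]$.

\textit{Claim. If $s<j\le t$, $v\in V_{\sigma(j)}$ and $\Phi(x^{C_j}v)\in W_{j-1}$, then $v=0$.}

There is some $h\in N_{j-1}$ such that $f=x^{C_j}v+h$ satisfies $\Phi(f)=0$. We first use the arcs that enter $j$. For every monomial $x^Sy^T$ of $h$, we have $S\supseteq C_i$ for some $s<i<j$. Since $ij$ is an arc, $C_i\not\subseteq C_j$, and hence $S\not\subseteq C_j$.

Next, we use the arcs that leave $j$. Since $\sigma$ is non-decreasing, $f$ lies in $V_{\sigma(j)}[x]$, and by (S2), so does $f(x+y,y)$. As $\Phi(f)=0$, all coefficients of $f(x+y,y)$, viewed as a polynomial in $x$, lie in
$$V_{\sigma(j)}\cap\ker\pi\ =\ L_{t+1}\oplus\dots\oplus L_{\sigma(j)}\,.$$
So for every monomial $x^Sy^T$ of $f(x+y,y)$, we have $T\subseteq C_i$ for some $t<i\le\sigma(j)$. Since $ji$ is an arc, $C_j\not\subseteq C_i$, and hence $T\not\supseteq C_j$. By Lemma 1.2, $v=0$. This proves the claim.

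The claim shows that $E_j\cap W_{j-1}=0$ and $\dim E_j=\dim V_{\sigma(j)}=\rho Z_{\sigma(j)}$. We apply Lemma 1.3 with $V_t$ in the role of $K$. It provides an $(s,t)$-flag $V'_s\subseteq\dots\subseteq V'_t$ with $\dim V'_t=4^k\rho Z_t$ and, by \eqref{rec},
$$\dim V'_j-\dim V'_{j-1}\ =\ 2^k\rho\,Z_{\sigma(j)}\ =\ 4^k\rho\,(Z_j-Z_{j-1})\qquad(s<j\le t).$$
Therefore, $\dim V'_j=4^k\rho Z_j$ for all $s\le j\le t$. Since $\sigma(s)\le t$, the index $s$ is good. \hfill$\Box$\\

We now pass from single sets to families. We call $\F_1,\dots,\F_n\subseteq\mathcal P([k])$ \textit{compatible} with $D=([n],A)$ if $F\not\subseteq F'$ whenever $ij\in A$, $F\in\F_i$ and $F'\in\F_j$. The possible measures $q_i$ of such families are described by the system
\begin{equation}\label{system}
q_i\ =\ p_i\prod_{j:\ ij\in A}(1-p_j)\,,\qquad p_i\in[0,1]\qquad(i\in[n]).
\end{equation}
Note that \textit{if $D$ is a staircase digraph, all $q_i\ge0$ and all $Z_t>0$, then \eqref{system} has a solution.} Indeed, by \eqref{rec}, the numbers $p_i=1-Z_{i-1}/Z_i=q_iZ_{\sigma(i)}/Z_i$ lie in $[0,1)$, and the product in \eqref{system} telescopes to $Z_i/Z_{\sigma(i)}$.

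\textbf{Theorem 1.4\ -\ The possible measures of compatible families}\\
Let $D=([n],A)$ be a staircase digraph.
\begin{enumerate}\vspace*{-2mm}
\item[(i)] Let $\F_1,\dots,\F_n$ be compatible with $D$, let $\mu$ be a product measure, and let $q_i=\mu(\F_i)$. Then $Z(D,q)\ge0$, and \eqref{system} has a solution. \vspace*{-1mm}
\item[(ii)] Conversely, if \eqref{system} has a solution, then there are compatible families with $|\F_i|=(q_i+o(1))2^k$ as $k\to\infty$.
\end{enumerate}

\textbf{Proof. \ } (i) -\ First, let $\mu$ be uniform. Replace each vertex $i$ by a transitive tournament on $|\F_i|$ vertices, and each arc by all arcs from the first tournament to the second. This \textit{blow-up} $D'$ is again a staircase digraph. We label the $i$-th tournament with the members of $\F_i$ in order of non-increasing size. These are characteristic sets for $D'$. An independent set of $D'$ arises from an independent set $I$ of $D$ by choosing one vertex from the $i$-th tournament for each $i\in I$. So $Z(D,q)=Z(D',2^{-k})\ge0$ by Theorem 1.1.

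Next, assume that the probabilities defining $\mu$ are multiples of $2^{-l}$. Split $[kl]$ into $k$ parts of size $l$. In the power set of the $a$-th part, choose an up-set whose density is the probability of $a$. Map $S\subseteq[kl]$ to the set of all $a$ for which the trace of $S$ on the $a$-th part is in this up-set. This map preserves inclusions and carries the uniform measure to $\mu$. The preimages of the $\F_i$ are therefore compatible and have densities $q_i$, so $Z(D,q)\ge0$. By continuity, this extends to every product measure.

Finally, let $0<\theta<1$. Keep each family with probability $\theta$, independently, and replace it by the empty family otherwise. Induced subdigraphs of $D$ are staircase digraphs, so $Z_t\ge0$ for every outcome. If all families are replaced, then $Z_t=1$. Since $Z_t$ is affine in each weight, its value for the weights $\theta q$ is its expected value in this experiment, which is positive. So \eqref{system} has a solution for $\theta q$. We let $\theta\to1$ and use the compactness of $[0,1]^n$.

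(ii) -\ We adapt the product construction from \cite{BKMW}. Split $[k]$ into $n$ parts of size at least $\lfloor k/n\rfloor$. Let $\B_i\subseteq\mathcal P([k])$ be a down-set of density $p_i+o(1)$ that depends only on the $i$-th part, and let $\F_i=\B_i\setminus\bigcup_{ij\in A}\B_j$. By independence, $\F_i$ has density $q_i+o(1)$. If $ij\in A$, then every subset of a member of $\F_j$ lies in $\B_j$, and hence not in $\F_i$. \hfill$\Box$\\

To recover the Harris--Kleitman inequality, let $\U$ be an up-set and $\B$ a down-set. The families $\mathcal P([k])\setminus\B$, $\ \U\cap\B$, $\ \mathcal P([k])\setminus\U$ are compatible with $P_3^1$, and
$$Z(P_3^1,q)=(1-q_1)(1-q_3)-q_2=\mu(\B)\mu(\U)-\mu(\U\cap\B).$$

\section{Cut covers of powers of directed paths}\label{paths}

We start with Krone's conjecture.

\textbf{Theorem 2.1\ -\ \boldmath The asymptotic value of $\delta(k)$}\\
Let $n>d\ge1$. If $P_n^d$ is covered by $k$ cuts, then
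$$2^k\ \ge\ \Big(\frac{(d+1)^{d+1}}{d^d}\Big)^{1-d/n}.$$
In particular, \eqref{conjK} holds for all $k$, and $\delta(k)=\big(1-O\big(\frac{\log k}{k}\big)\big)\frac1e2^k$.

\textbf{Proof. \ } We apply Theorem 1.4(i) to the families $\F_i=\{C_i\}$ and the uniform measure, and we multiply the $n$ equations in \eqref{system}. The factor $1-p_j$ appears once for each arc that enters $j$, and $n-d$ vertices have indegree $d$. On $[0,1]$, the function $p(1-p)^d$ is maximal at $p=\frac1{d+1}$. Hence,
$$2^{-kn}\ \le\ \prod_{j=d+1}^np_j(1-p_j)^d\ \le\ \Big(\frac{d^d}{(d+1)^{d+1}}\Big)^{n-d}.$$
This is the first statement. If it applies to all $n$, then $2^k\ge(d+1)^{d+1}/d^d=d\,(1+\frac1d)^{d+1}>ed$. This proves \eqref{conjK}.

The lower bound is due to Krone \cite[Theorem 1.2(ii)]{Krone}, who showed that $\delta(k)\ge(1-\frac1r)\frac1e2^k$ for every power of two $r$ with $r\log_2r\le k$. We choose the largest power of two $r\le k/\log_2k$. \hfill$\Box$\\

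Thus, for all $d$ outside a set of density zero, the smallest number of cuts that suffices for all $P_n^d$, $n\in\mathbb N$, is exactly $\lceil\log_2(ed)\rceil$. Exceptions can only lie in the intervals $(\delta(k),\frac1e2^k]$, which have length $o(2^k)$.

Theorem 1.1 remains asymptotically sharp above the threshold. For $\alpha>0$, define
$$f_\alpha(\tau)\ =\ 1+\sum_{j\ge1}\frac{(-1)^j}{j!}\,\max\{\tau-(j-1)\alpha,\,0\}^j .$$
Locally, only finitely many terms are non-zero, so $f_\alpha(\tau)$ is continuous in $(\alpha,\tau)$. We have $f_\alpha(\tau)=1$ for $\tau\le0$, and $f_\alpha'(\tau)=-f_\alpha(\tau-\alpha)$ for $\tau>0$. If $\alpha>\frac1e$, then $f_\alpha$ has a zero (see Appendix). We denote the smallest one by $\tau(\alpha)$. For example, $\tau(\alpha)=1$ for $\alpha\ge1$, and $\tau(\alpha)=1+\alpha-\sqrt{2\alpha-1}$ for $2-\sqrt2\le\alpha\le1$.

\textbf{Theorem 2.2\ -\ The longest path above the threshold}\\
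Fix $\alpha>\frac1e$, and let $d=(\alpha+o(1))2^k$ as $k\to\infty$. Then the largest $n$ for which $P_n^d$ is covered by $k$ cuts is $(\tau(\alpha)+o(1))2^k$.

\textbf{Proof. \ } For $j\ge1$, the digraph $P_n^d$ has $\binom{\max\{n-(j-1)d,\,0\}}{j}$ independent sets of size $j$. Therefore,
\begin{equation}\label{limit}
Z(P_n^d,q)\to f_\beta(\tau)\qquad\text{whenever}\quad q\to0,\quad nq\to\tau\ge0,\quad dq\to\beta>0.
\end{equation}
At $\tau(\alpha)$, the derivative of $f_\alpha$ is $-f_\alpha(\tau(\alpha)-\alpha)<0$. So $f_\alpha(\tau)<0$ for all $\tau$ slightly larger than $\tau(\alpha)$. For such $\tau$, for $n=\lceil\tau2^k\rceil$ and for large $k$, \eqref{limit} gives $Z(P_n^d,2^{-k})<0$. By Theorem 1.1, $P_n^d$ is not covered by $k$ cuts, and neither is the $d$-th power of a longer path.

For the lower bound, fix $0<\tau<\tau(\alpha)$. By continuity, there is some $\beta>\alpha$ such that $f_\beta>0$ on $[0,\tau]$. For an integer $m$, let $N=\lceil\tau m\rceil$ and $l=\lceil\beta m\rceil$. By \eqref{limit} and the compactness of $[0,\tau]$, we can fix $m$ so large that $Z(P_t^l,\frac1m)>0$ for all $t\le N$. Then \eqref{system} has a solution for $P_N^l$ with the constant weight $\frac1m$.

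By Theorem 1.4(ii), after discarding some sets, there are families compatible with $P_N^l$ that all have the same size $b=(1+o(1))2^k/m$. So the blow-up of $P_N^l$ by transitive tournaments on $b$ vertices is covered by $k$ cuts. It contains $P_{Nb}^{lb}$. We have $Nb\ge(\tau-o(1))2^k$, and $lb\ge d$ for large $k$. Since $\tau<\tau(\alpha)$ was arbitrary, the theorem follows. \hfill$\Box$\\

The exact value of $\delta(k)$ remains open. For $k\le4$, the values known from \cite{Krone,Krone2} agree with the upper bound $\lfloor\frac1e2^k\rfloor$. For $k=5$, Theorem 2.1 and Krone's bound $\delta(k)\ge\frac5{16}2^k$ leave the two possibilities $10$ and $11$.

\section{Pairwise incomparable families of sets}\label{incomparable}

Pairwise incomparable families can be repeated cyclically, so they are compatible with arbitrarily long staircase digraphs. We use the inequalities for all these digraphs together.

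\textbf{Theorem 3.1\ -\ Independent events are extremal}\\
Let $r\ge2$, let $\U_1,\dots,\U_r\subseteq\mathcal P([k])$ be up-sets, and let $\mu$ be a product measure. Let $\F_i$ be the family of sets that lie in $\U_i$ but in no other $\U_j$, and let $\F_0$ be the family of sets that lie in no $\U_j$. Then there are $p_1,\dots,p_r\in[0,1]$ such that
$$\mu(\F_i)=p_i\prod_{j\ne i}(1-p_j)\quad\text{for all } i\in[r],\qquad\text{and}\qquad\mu(\F_0)\le\prod_{j=1}^r(1-p_j).$$

\textbf{Proof. \ } Let $c_i=\mu(\F_i)$. If $c_0=0$, then some $\U_i$ contains $\emptyset$, and hence every set. In this case, we take $p_i=c_i$ and $p_j=0$ for $j\ne i$. So let $c_0>0$.

For $i\in[r]$ and $j\in\{0,\dots,r\}\setminus\{i\}$, no member of $\F_i$ is contained in a member of $\F_j$. For $m\ge1$, we write down the sequence $\F_r,\dots,\F_1$ exactly $m$ times and append $\F_0$. These $n=mr+1$ families are compatible with the staircase digraph given by $\sigma(t)=t+r-1$ for $t<n-r$, and $\sigma(t)=n$ for $t\ge n-r$.

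For $j\ge1$ and $0\le i\le r$, let $z_{j,i}$ be the value of $Z$ on the last $1+(j-1)r+i$ vertices. This number is the same for all $m\ge j$, and it is non-negative by Theorem 1.4(i). We also put $z_{0,i}=1$. By \eqref{rec}, for $j\ge1$ and $i\in[r]$,
$$z_{1,0}=1-c_0\,,\qquad z_{j+1,0}=z_{j,r}\,,\qquad z_{j,i}=z_{j,i-1}-c_i\,z_{j-1,i}\,.$$
For the power series $G_i(w)=\sum_{j\ge0}z_{j,i}w^j$, this means $G_0=1-c_0w+wG_r$ and $G_{i-1}=(1+c_iw)G_i$. Hence,
$$G_r(w)=\frac{1-c_0w}{Q(w)}\,,\qquad\text{where}\quad Q(w)=\prod_{i=1}^r(1+c_iw)-w.$$
By Pringsheim's theorem, a power series with non-negative coefficients and radius of convergence $R\in(0,\infty)$ has a singularity at $R$. If $Q$ had no zero in $(0,1/c_0]$, the series $G_r$ would therefore converge at $1/c_0$, with sum $0$. This is impossible, since its constant term is $1$ and no coefficient is negative.

So $Q(w)=0$ for some $0<w\le1/c_0$. Let $p_i=\frac{c_iw}{1+c_iw}$. Then $\prod_j(1-p_j)=\frac1w\ge c_0$, and $p_i\prod_{j\ne i}(1-p_j)=\frac{p_i}{1-p_i}\cdot\frac1w=c_i$. \hfill$\Box$\\

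One cannot expect $p_i=\mu(\U_i)$, even if the equations are relaxed to upper bounds. Answering a question of Kahn, Williams \cite{Williams} found three up-sets of equal density for which $\F_1\cup\F_2\cup\F_3$ has density above $\frac49$, the maximum for independent events of equal probability. Theorem 3.1 shows that the bound $\frac49$ does hold if $\F_1,\F_2,\F_3$ have equal density.

\textbf{Corollary 3.2\ -\ The sizes of pairwise incomparable families}\\
Let $r\ge2$, and let $\F_1,\dots,\F_r\subseteq\mathcal P([k])$ be pairwise incomparable.
\begin{enumerate}\vspace*{-2mm}
\item[(i)] There are $p_1,\dots,p_r\in[0,1]$ with $|\F_i|\le2^k\,p_i\prod_{j\ne i}(1-p_j)$ for all $i$. For every fixed choice of $p_1,\dots,p_r$, these bounds can be attained simultaneously up to $o(2^k)$.
\item[(ii)] We have $\ |\F_1|\cdots|\F_r|\le\Big(\dfrac{(r-1)^{r-1}}{r^r}\,2^k\Big)^r$, and the maximum product is given by \eqref{conjB}. If $r$ is a power of two and $k\ge r\log_2r$, then the bound is attained exactly.
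\item[(iii)] After removing a largest family, fewer than $\frac1e2^k$ sets remain. The constant $\frac1e$ is best possible.
\end{enumerate}

\textbf{Proof. \ } (i) -\ Let $\U_i$ be the up-set generated by $\F_i$. The members of $\F_i$ lie in $\U_i$ and in no other $\U_j$, so Theorem 3.1 gives the bounds. For the converse, choose independent down-sets $\B_1,\dots,\B_r$ as in the proof of Theorem 1.4(ii), and take the families $\B_i\setminus\bigcup_{j\ne i}\B_j$. This is the construction of \cite{BKMW}.

(ii) -\ By (i), the product is at most $\prod_i2^kp_i(1-p_i)^{r-1}$, and each factor is maximal at $p_i=\frac1r$. The construction with $p_i=\frac1r$ attains this asymptotically. If $r$ is a power of two and $k\ge r\log_2r$, then each $\B_i$ can be chosen of density exactly $\frac1r$.

(iii) -\ Let $d=\sum_i|\F_i|-\max_i|\F_i|$. List the families one after another, each in order of non-increasing size, and repeat this list cyclically. Two consecutive copies of the same family are separated by at least $d$ sets. So no set is contained in one of the next $d$ sets, and $d\le\delta(k)<\frac1e2^k$ by Theorem 2.1. The construction with $p_i=\frac1r$ has $d=\big((1-\frac1r)^r+o(1)\big)2^k$, and $(1-\frac1r)^r\to\frac1e$ as $r\to\infty$. \hfill$\Box$

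\section{Appendix}

The following fact is classical in the theory of delay differential equations. We include the usual short argument.

\textbf{Theorem 4.1\ -\ \boldmath Existence of $\tau(\alpha)$}\\
If $\alpha>\frac1e$, then $f_\alpha$ has a positive zero.

\textbf{Proof. \ } Assume that $f=f_\alpha$ is positive everywhere. Then $f$ is non-increasing, and for $\tau>0$,
$$f(\tau)\ \ge\ f(\tau)-f(\tau+\tfrac\alpha2)\ =\ \int_\tau^{\tau+\alpha/2}f(s-\alpha)\,ds\ \ge\ \tfrac\alpha2\,f(\tau-\tfrac\alpha2).$$
Hence, for $\tau>\alpha$, the ratio $g(\tau)=f(\tau-\alpha)/f(\tau)$ lies between $1$ and $4/\alpha^2$. Since $g=-f'/f$ on $(0,\infty)$, we also have $\ln g(\tau)=\int_{\tau-\alpha}^\tau g(s)\,ds$ for $\tau>\alpha$. So the finite number $\lambda=\liminf_{\tau\to\infty}g(\tau)\ge1$ satisfies $\ln\lambda\ge\alpha\lambda$. This gives $\alpha\le(\ln\lambda)/\lambda\le\frac1e$, a contradiction. \hfill$\Box$

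\end{document}
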